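\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kc}{\mathcal{K}_c}
\newcommand{\A}{\widetilde{A}_{m,q}}
\newcommand{\bP}{\bar\Psi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The Dual Minkowski Problem for Complex Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dual quermassintegrals and dual affine quermassintegrals are the first and the $n$-th moments of the volume of a random central section. We study the Minkowski problem for the $q$-th moment of the $m$-dimensional complex sections of a circled convex body in $\C^n$. For every $m$ and every real $q\le n$, $q\neq0$, we give necessary and sufficient conditions for existence and describe all solutions. The main step is a logarithmic Brunn--Minkowski inequality for these moments, which holds exactly when $q\le n$. For real sections of any dimension, the inequality and uniqueness are proved for the second moment.
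\end{abstract}

\section{Introduction}

Several basic functionals of the dual Brunn--Minkowski theory are moments
\begin{equation}\label{moment}
\int |K\cap E|^q\,dE
\end{equation}
of the volume of the section of a convex body $K\subset\R^n$ by a random $m$-dimensional subspace $E$. When $q=1$ or $m=1$ they are dual quermassintegrals. Their differentials are the dual curvature measures $\widetilde C_q(K,\cdot)$ of Huang, Lutwak, Yang \& Zhang \cite{HLYZ}, and the \emph{dual Minkowski problem} asks which measures arise in this way. Zhao \cite{Zhao} settled both existence and uniqueness for $q<0$. For even data, existence was characterized in \cite{BLYZ} when $q=n$ and in \cite{BHP,Zhao2,BLYZZ} when $0<q<n$.

For $q>0$ the comparison argument of \cite{Zhao} is not available, and uniqueness is tied to the logarithmic Brunn--Minkowski inequality. For the volume of symmetric bodies, this inequality was conjectured in \cite{BLYZ12} and recently proved in \cite{OAI}. Liu, Sun \& Xiong \cite{LSX} determined its equality cases and extended it to centered bodies. See \cite{LLS} for other functionals, and Xiong \& Yang \cite{XY} for the failure of uniqueness when $q>n$.

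For $q=n$, \eqref{moment} gives Lutwak's dual affine quermassintegrals. Cai, Leng, Wu \& Xi posed the corresponding \emph{affine dual Minkowski problem} \cite{CLWX} and the Minkowski problem for general moments \cite{CLWX2}; see also \cite{JZ}. The inequality for volume can be applied to each section $K\cap E$. For $q>0$, however, this does not give an inequality for \eqref{moment}, because an average of log-concave functions need not be log-concave.

In this paper we overcome that difficulty for complex sections and solve the resulting problem completely. Let $\Kc$ be the class of \emph{circled} convex bodies in $\C^n$, that is, unit balls of complex norms. Fix $1\le m\le n-1$ and a real $q\ne0$. Let $G$ be the Grassmannian of complex $m$-dimensional subspaces, with its Haar probability measure, and set
\[
\Psi(K)=\int_G|K\cap E|^q\,dE,\qquad \bP(K)=\Psi(K)^{1/(2mq)}.
\]
The differential of $\Psi$ is a measure $\A(K,\cdot)$ on the unit sphere $S$; see \eqref{defA}. It is \emph{circled}, meaning invariant under multiplication by $e^{i\theta}$. Up to a constant factor, it is the dual curvature measure $\widetilde C_{2q}$ in $\R^{2n}$ when $m=1$, and $\widetilde C_{2m}$ when $q=1$. The case $q=n$ is the affine one.

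\medskip
\noindent\textbf{The dual Minkowski problem for complex sections:} \emph{Which circled measures $\mu$ on $S$ equal $\A(K,\cdot)$ for some $K\in\Kc$, and to what extent does $\mu$ determine $K$?}
\medskip

For $1\le j\le n-1$, put
\begin{equation}\label{beta}
\beta_j=\frac1{mq}\min\big\{q\ell+(m-\ell)(j-\ell):\ \ell\in\mathbb Z,\ \max(0,j+m-n)\le\ell\le\min(j,m)\big\}.
\end{equation}
When $q=n$, one has $\beta_j=j/n$. For a subspace $\xi$ we write $\mu(\xi)$ for $\mu(\xi\cap S)$, and $|\mu|$ is the total mass. Subspaces and their dimensions are complex unless stated otherwise.

\begin{thm}[Existence]\label{existence}
Let $\mu$ be a non-zero finite circled Borel measure on $S$.
\begin{enumerate}
\item[(a)] Suppose $q<n$. Then $\mu=\A(K,\cdot)$ for some $K\in\Kc$ if and only if $\mu(\xi)<\beta_{\dim\xi}|\mu|$ for every proper non-zero subspace $\xi$.
\item[(b)] Suppose $q=n$. Then $\mu=\A(K,\cdot)$ for some $K\in\Kc$ if and only if $\mu(\xi)\le\frac{\dim\xi}{n}|\mu|$ for every subspace $\xi$ and, whenever equality holds, $\mu$ is concentrated on $\xi\cup\xi'$ for some complement $\xi'$ of $\xi$.
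\end{enumerate}
\end{thm}

We say that $K$ and $L$ have \emph{dilated summands} if
\begin{equation}\label{split}
K=K^1+\dots+K^r,\qquad L=a_1K^1+\dots+a_rK^r,
\end{equation}
where $a_i>0$, $K^i\subset E_i$, and the whole space is the direct sum of the subspaces $E_i$.

\begin{thm}[Uniqueness]\label{uniqueness}
Let $K,L\in\Kc$. If $q<n$, then $\A(K,\cdot)=\A(L,\cdot)$ implies $K=L$. If $q=n$, the two measures agree if and only if $K$ and $L$ have equal volumes and dilated summands.
\end{thm}

Uniqueness, and the necessity of the conditions in Theorem \ref{existence}, come from the next inequality. Here $[f]$ is the Wulff shape of $f$.

\begin{thm}[Logarithmic Brunn--Minkowski inequality]\label{logBM}
Suppose $q\le n$, $K,L\in\Kc$ and $0<\lambda<1$. Then
\begin{equation}\label{main}
\bP\big([h_K^{1-\lambda}h_L^\lambda]\big)\ge\bP(K)^{1-\lambda}\,\bP(L)^\lambda .
\end{equation}
If $q<n$, equality holds exactly when $K$ and $L$ are dilates. If $q=n$, it holds exactly when they have dilated summands. For every $q>n$, \eqref{main} fails for some pair of polydiscs.
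\end{thm}

Since $[h_K^{1-\lambda}h_L^\lambda]\subset(1-\lambda)K+\lambda L$, homogeneity also gives $\bP(K+L)\ge\bP(K)+\bP(L)$ for $q\le n$.

When $m=1$ or $q=1$, the measures are dual curvature measures, for which we refer to the work above. The point of these theorems lies in the remaining indices. The closest precursor of our method is Rotem's proof \cite{Rotem} of the logarithmic Brunn--Minkowski inequality for the volume of circled bodies. It builds on Cordero-Erausquin's use \cite{CE} of Berndtsson's complex Pr\'ekopa theorem. We apply Berndtsson's theorems \cite{B06,B15} twice, first inside each section and then on the Fano manifold $G$. The exponent $n$ is critical because it is the Fano index of $G$. The existence proof follows the variational scheme of \cite{BLYZ,HLYZ,Zhao}, and the constants $\beta_j$ are read off from a spherical function.

We do not obtain the analogous complete solution for real sections. In particular, uniqueness in the real affine dual Minkowski problem is not settled here. What we prove in the real case is the following.

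\begin{thm}\label{real}
Let $2\le m\le n-1$, and let $\Psi_\R$ be the functional \eqref{moment} on $\R^n$ with $q=2$. For origin-symmetric convex bodies $K,L$ and $0<\lambda<1$,
\[
\Psi_\R\big([h_K^{1-\lambda}h_L^\lambda]\big)\ge\Psi_\R(K)^{1-\lambda}\,\Psi_\R(L)^\lambda,
\]
with equality only for dilates. Consequently, an origin-symmetric convex body is determined by the real analogue of its measure $\widetilde A_{m,2}$.
\end{thm}

\section{Preliminaries}

\subsection{Convex bodies}

See \cite{Schneider} for background. We identify $\C^n$ with $\R^{2n}$, with $x\cdot v=\operatorname{Re}\langle x,v\rangle$. The support function, radial function and volume of $K$ are $h_K$, $\rho_K$ and $V(K)$. For almost every $u\in S$, the body $K$ has a unique outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. The Wulff shape of a positive continuous function $f$ on $S$ is
\[
[f]=\{x: x\cdot v\le f(v)\text{ for all }v\in S\}.
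\]
If $f$ is circled, then $x\cdot v$ may be replaced here by $|\langle x,v\rangle|$, and $[f]\in\Kc$.

The John ellipsoid $\mathcal E$ of $K\in\Kc$ is circled, hence Hermitian, and $\mathcal E\subset K\subset\sqrt{2n}\,\mathcal E$. A Hermitian ellipsoid has $n$ complex semi-axes, whose lengths we order as $r_1\le\dots\le r_n$.

The complex spherical Radon transform is injective on circled functions \cite{KPZ}. Applying this to $\rho_K^{2m}$ in each $(m+1)$-dimensional subspace shows that, for $K,L\in\Kc$,
\begin{equation}\label{radon}
|K\cap E|/|L\cap E|\text{ is constant on }G\quad\Longrightarrow\quad K\text{ and }L\text{ are dilates}.
\end{equation}

\begin{thm}[\cite{OAI}; {\cite[Theorem 1.1]{LSX}}]\label{volume}
For origin-symmetric convex bodies $K,L$ in a real Euclidean space and $0<\lambda<1$, one has $V([h_K^{1-\lambda}h_L^\lambda])\ge V(K)^{1-\lambda}V(L)^\lambda$. Equality holds if and only if \eqref{split} holds with real subspaces $E_i$.
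\end{thm}

Suppose \eqref{split} holds. After merging summands, the $a_i$ are distinct. Put $F_i=(\sum_{k\ne i}E_k)^\perp$. The whole space is the direct sum of the $F_i$, the normals at regular boundary points of $K$ lie in $\bigcup F_i$, and $h_L=a_ih_K$ on $F_i$. The regular normals in $F_i$ span $F_i$. If $K$ and $L$ are circled, then so is the set of regular normals with $h_L=a_ih_K$. Thus the $F_i$, and with them the $E_i$, are complex subspaces. Finally, if $T$ acts as $a_i$ on $E_i$, then
\begin{equation}\label{path}
[h_K^{1-t}h_L^t]=T^tK,\qquad 0\le t\le1 .
\end{equation}
One inclusion follows by using only normals in $\bigcup F_i$, and the other from H\"older's inequality.

\subsection{The measures}

The functional $\bP$ is continuous, increasing under inclusion, and homogeneous of degree one. If $q=n$, then
\begin{equation}\label{affine}
\bP(TK)=|\det T|^{1/n}\,\bP(K),\qquad T\in GL(n,\C).
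\end{equation}
Indeed, let $J(E)$ be the factor by which $T$ multiplies volume in $E$. The tangent space of $G$ at $E$ is $\operatorname{Hom}(E,\C^n/E)$, so the map $E\mapsto TE$ has Jacobian $|\det T|^{2m}J(E)^{-n}$.

For $K\in\Kc$ and a Borel set $\eta\subset S$, define
\begin{equation}\label{defA}
\A(K,\eta)=\frac1{2m}\int_G|K\cap E|^{q-1}\int_{S\cap E}\mathbf 1_\eta(\alpha_K(u))\,\rho_K(u)^{2m}\,du\,dE .
\end{equation}
This is well defined, since a null subset of $S$ meets almost every $S\cap E$ in a null set. The total mass is $\Psi(K)$. The real analogue is obtained by using the real Grassmannian and replacing $2m$ by $m$.

Let $g$ be continuous and circled. By \cite[Section 4]{HLYZ}, the derivative of $\log\rho_{[h_Ke^{tg}]}(u)$ at $t=0$ is $g(\alpha_K(u))$ for almost every $u$. The difference quotients are bounded by $\max|g|$. Dominated convergence therefore gives
\begin{equation}\label{variation}
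\frac{d}{dt}\log\bP\big([h_Ke^{tg}]\big)\Big|_{t=0}=\frac1{\Psi(K)}\int_Sg\,d\A(K,\cdot).
\end{equation}

\subsection{Two theorems of Berndtsson}

We abbreviate plurisubharmonic to psh. By \cite[Theorem 1.1]{B06}, the logarithm of the diagonal Bergman kernel of the slices of a pseudoconvex domain is psh in all variables. The Bergman kernel of a circled convex domain at the origin is the reciprocal of its volume. This gives the following.

\begin{thm}[\cite{B06}]\label{Bone}
Let $D\subset\C^k\times\C^m$ be a pseudoconvex domain whose non-empty slices $D_z$, $z\in\C^k$, are bounded, convex and circled. Then $z\mapsto-\log|D_z|$ is psh.
\end{thm}

Let $\mathcal Z$ be the set of complex $n\times m$ matrices of rank $m$, and let $E_Z\in G$ be the column space of $Z$. The function $\kappa(Z)=\log\det(Z^*Z)$ is psh, and $i\partial\bar\partial\kappa$ descends to a K\"ahler form on $G$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{B15}}]\label{Btwo}
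Let $I$ be an open interval, let $u:I\times G\to\R$ be continuous, and put $\psi_t(Z)=u(t,E_Z)+n\kappa(Z)$. Suppose that $(\tau,Z)\mapsto\psi_{\operatorname{Re}\tau}(Z)$ is psh. Then
\[
t\longmapsto-\log\int_Ge^{-u(t,E)}\,dE
\]
is convex. If it is affine, then for all $s,t\in I$ there is $T\in GL(n,\C)$ such that $\psi_t(TZ)-\psi_s(Z)$ does not depend on $Z$.
\end{thm}

We recall how this statement is obtained from \cite{B15}. In the chart $Z=\binom{I_m}{X}$, Haar measure is proportional to $e^{-n\kappa}dX$, so $\psi_t$ is a bounded metric on the anticanonical bundle of $G$. Berndtsson proves convexity for such families. In the affine case, when $H^{0,1}=0$, he proves that the curvature currents are carried to one another by the flow of a holomorphic vector field. Now $H^{0,1}(G)=0$, the identity component of the automorphism group of $G$ is $PGL(n,\C)$, and pluriharmonic functions on $G$ are constant.

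\section{The Optimization Problem}

Let $\mu$ be a non-zero finite circled measure and $\bar\mu=\mu/|\mu|$. Define
\[
\Phi_\mu(L)=\int_S\log h_L\,d\bar\mu-\log\bP(L),\qquad L\in\Kc .
\]
This functional is continuous and invariant under dilations.

\begin{lem}\label{EL}
If $K$ minimizes $\Phi_\mu$ on $\Kc$, then $\A(K,\cdot)=\Psi(K)\bar\mu$. In particular, a dilate of $K$ has measure $\mu$.
\end{lem}

\begin{proof}
Let $g$ be continuous and circled. Since $h_{[f]}\le f$, the function
\[
t\longmapsto\int_S\log(h_Ke^{tg})\,d\bar\mu-\log\bP\big([h_Ke^{tg}]\big)
\]
is smallest at $t=0$. By \eqref{variation}, $g$ has the same integral against $\bar\mu$ and $\A(K,\cdot)/\Psi(K)$. Both measures are circled, so they agree. Finally, $\A$ is homogeneous of degree $2mq\ne0$.
\end{proof}

\section{Solving the Optimization Problem}

We estimate the two terms of $\Phi_\mu$ on ellipsoids. Let $b_1\le\dots\le b_n$ be the increasing rearrangement of
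\[
1+q,\ \dots,\ m+q,\quad m+1,\ \dots,\ n .
\]
The $j$ smallest of these numbers consist of the first $\ell$ terms of the first progression and the first $j-\ell$ terms of the second, for the $\ell$ that gives the least sum. Hence
\begin{equation}\label{partial}
\sum_{i\le j}(b_i-i)=mq\,\beta_j\quad(j<n),\qquad \sum_{i\le n}(b_i-i)=mq .
\end{equation}

\begin{lem}\label{ellipsoid}
For every real $q\neq0$ and every Hermitian ellipsoid $\mathcal E$,
\[
\log\bP(\mathcal E)=\sum_{i=1}^n\frac{b_i-i}{mq}\log r_i+R=\log r_n-\sum_{j=1}^{n-1}\beta_j\log\frac{r_{j+1}}{r_j}+R,
\]
where $|R|\le C\log\big(2+\log(r_n/r_1)\big)$ and $C=C(n,m,q)$.
\end{lem}

\begin{proof}
Put $x_i=-2\log r_i$, $X=\operatorname{diag}(x_i)$ and $\Lambda=\operatorname{diag}(n-b_i)$. Both diagonals are decreasing. Let $\Delta_m$ denote the leading principal minor of order $m$. Up to a constant factor, $\Psi(\mathcal E)$ is the left side of
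\[
\int_{U(n)}\Delta_m(U^*e^XU)^{-q}\,dU=\prod_{i<k}\frac{x_i-x_k}{e^{x_i}-e^{x_k}}\ \int_{U(n)}e^{\tr(XU\Lambda U^*)}\,dU .
\]
This identity is the Gelfand--Naimark formula for the spherical functions of $GL(n,\C)$, in Harish-Chandra's integral form \cite[Chapter IV]{Helgason}.

Since $1\le y/(1-e^{-y})\le1+y$ for $y>0$, the logarithm of the product is
\[
-\sum_i(n-i)x_i+O\big(\log(2+x_1-x_n)\big).
\]
The exponent $\tr(XU\Lambda U^*)$ attains its maximum $\sum_i(n-b_i)x_i$ at $U=I$, and its Lipschitz constant in $U$ is $O(x_1-x_n)$. Restricting the last integral to a ball of radius $(1+x_1-x_n)^{-1}$ about $I$ shows that its logarithm is
\[
\sum_i(n-b_i)x_i+O\big(\log(2+x_1-x_n)\big).
\]
This proves the first formula. The second follows from \eqref{partial} by summation by parts.
\end{proof}

The next estimate is a form of the spherical partition argument of \cite{BLYZ}.

\begin{lem}\label{entropy}
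Let $\nu$ be a finite measure on the unit sphere of $\C^d$. Suppose $\nu(\xi)<\gamma_j$ for every $j$-dimensional subspace $\xi$ and $1\le j<d$. Then there are $\varepsilon,C>0$ such that every Hermitian ellipsoid $\mathcal E$ satisfies
\[
\int\log h_{\mathcal E}\,d\nu\ge|\nu|\log r_d-\sum_{j=1}^{d-1}(\gamma_j-\varepsilon)\log\frac{r_{j+1}}{r_j}-C .
\]
\end{lem}

\begin{proof}
By compactness of the Grassmannians, there are $\varepsilon,\delta\in(0,1)$ such that $\nu\{v:\dist(v,\xi)\le\delta\}\le\gamma_j-\varepsilon$ for every $j$-dimensional $\xi$. Let $\xi_j$ be spanned by the $j$ shortest axes of $\mathcal E$, with $\xi_0=\{0\}$. If $\dist(v,\xi_j)>\delta$, then $h_{\mathcal E}(v)\ge\delta r_{j+1}$. Using the largest such $j$, we obtain
\[
\log h_{\mathcal E}(v)\ge\log\delta+\log r_d-\sum_{j=1}^{d-1}\mathbf 1_{\{\dist(v,\xi_j)\le\delta\}}\log\frac{r_{j+1}}{r_j}.
\]
Now integrate against $\nu$.
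\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{existence}]
By Lemma \ref{EL}, it is enough to find a minimizer of $\Phi_\mu$.

(a) Apply Lemmas \ref{ellipsoid} and \ref{entropy} to the John ellipsoid of $L$, with $\nu=\bar\mu$ and $\gamma_j=\beta_j$. This gives
\[
\Phi_\mu(L)\ge\varepsilon\log\frac{r_n}{r_1}-C\log\Big(2+\log\frac{r_n}{r_1}\Big).
\]
Thus $r_n/r_1$ is bounded along a minimizing sequence. After normalizing $r_1=1$, Blaschke's selection theorem gives a minimizer in $\Kc$.

(b) Suppose equality holds for $\xi$, with complement $\xi'$. Then the restrictions of $\mu$ to $\xi$ and $\xi'$ satisfy the condition in (b) within those subspaces. Indeed, if equality holds for $\zeta\subset\xi$ with complement $\zeta'$, then $\zeta'\cap\xi$ is a suitable complement of $\zeta$ in $\xi$. By induction, $\C^n=\xi_1\oplus\dots\oplus\xi_r$, where $\bar\mu(\xi_i)=\dim\xi_i/n$ and strict inequality holds for all proper non-zero subspaces of each $\xi_i$.

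Let $P_i$ be the orthogonal projection onto $\xi_i$. Replacing $L$ by $\bigcap_iP_i^{-1}(P_iL)$ enlarges the body and leaves $h_L$ unchanged on $\bigcup\xi_i$. So we may minimize over the bodies $L=\bigcap_iP_i^{-1}L_i$, where $L_i$ is a circled convex body in $\xi_i$. The map $(P_1,\dots,P_r)$ is a fixed linear isomorphism carrying $L$ onto $\prod L_i$. By \eqref{affine}, $\Phi_\mu(L)$ is unchanged when any one $L_i$ is dilated. Also by \eqref{affine},
\[
\log\bP(L)=\frac1n\sum_{i,k}\log r_{ik}+O(1),
\]
where the $r_{ik}$ are the semi-axes of the John ellipsoid of $L_i$. Lemma \ref{entropy} in each $\xi_i$, with $\gamma_j=j/n$, now gives
\[
\Phi_\mu(L)\ge\varepsilon\sum_i\log\frac{\max_kr_{ik}}{\min_kr_{ik}}-C .
\]
Normalize each $L_i$ separately and conclude as in (a).
\end{proof}

\section{The Logarithmic Brunn--Minkowski Inequality}

Fix $K,L\in\Kc$ and put $K_t=[h_K^{1-t}h_L^t]$ for $t\in\R$. For $Z\in\mathcal Z$, let
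\[
\varphi_t(Z)=-\log\big|\{w\in\C^m:Zw\in K_t\}\big|=\kappa(Z)-\log|K_t\cap E_Z| .
\]

\begin{lem}\label{psh}
The function $(\tau,Z)\mapsto\varphi_{\operatorname{Re}\tau}(Z)$ is psh on $\C\times\mathcal Z$.
\end{lem}

\begin{proof}
The norm of $Zw$ with respect to $K_{\operatorname{Re}\tau}$ is
\[
N(\tau,Z,w)=\max_{v\in S}\big|\langle Zw,v\rangle\,h_K(v)^{\tau-1}h_L(v)^{-\tau}\big| .
\]
This is a continuous supremum of moduli of holomorphic functions, so it is psh. If $(\tau,Z)$ is restricted to a ball in $\C\times\mathcal Z$, the set $\{N<1\}$ is therefore a pseudoconvex domain. Its slices in $w$ are bounded, convex and circled, so Theorem \ref{Bone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logBM}]
Put $f(t)=\log\bP(K_t)$. We show that $f$ is concave for $q\le n$. Equality in \eqref{main} then means that $f$ is affine on $[0,1]$. This is clearly so for dilates. By \eqref{path} and \eqref{affine}, it is also so for bodies with dilated summands when $q=n$. In each case below we prove concavity and the converse.

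\smallskip
\emph{The case $q<0$.} By Lemma \ref{psh}, $t\mapsto\log|K_t\cap E|$ is concave for each $E$. By H\"older's inequality, $\log\Psi(K_t)$ is convex, so $f$ is concave. Equality in H\"older's inequality forces $|K\cap E|/|L\cap E|$ to be constant, and \eqref{radon} applies.

\smallskip
\emph{Concavity for $0<q\le n$.} Take $u(t,E)=-q\log|K_t\cap E|$ in Theorem \ref{Btwo}. Then
\[
\psi_t=q\,\varphi_t+(n-q)\kappa ,
\]
which is psh by Lemma \ref{psh}. Hence $-\log\Psi(K_t)$ is convex.

\smallskip
\emph{Equality for $0<q<n$.} The term $(n-q)\kappa$ leaves room for an arbitrary perturbation. Let $\chi$ be a smooth real function on $G$. Since $(n-q)\,i\partial\bar\partial\kappa$ is a K\"ahler form on the compact manifold $G$, there are $C,s_0>0$ such that
\[
(\sigma,Z)\longmapsto(n-q)\kappa(Z)+s\chi(E_Z)+Cs^2,\qquad s=\operatorname{Re}\sigma,
\]
is psh for $|s|<s_0$. Applying Theorem \ref{Btwo} along every line in the $(t,s)$-plane shows that
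\[
H(t,s)=Cs^2-\log\int_G|K_t\cap E|^q\,e^{-s\chi(E)}\,dE
\]
is convex on $\R\times(-s_0,s_0)$.

Suppose $H(\cdot,0)$ is affine on $[0,1]$. An affine function supporting $H$ at $(\frac12,0)$ then supports it at every point of $[0,1]\times\{0\}$. Hence $\partial_sH(0,0)=\partial_sH(1,0)$, that is,
\[
\frac1{\Psi(K)}\int_G\chi(E)\,|K\cap E|^q\,dE=\frac1{\Psi(L)}\int_G\chi(E)\,|L\cap E|^q\,dE .
\]
Since $\chi$ is arbitrary, $|K\cap E|/|L\cap E|$ is constant, and \eqref{radon} applies.

\smallskip
\emph{Equality for $q=n$.} Here $\psi_t=n\varphi_t$. Suppose $f$ is affine on $[0,1]$, and let $s,t\in(0,1)$. Theorem \ref{Btwo} gives $T$ such that $\varphi_t(TZ)-\varphi_s(Z)$ is constant. This says that $|T^{-1}K_t\cap E|/|K_s\cap E|$ is constant. By \eqref{radon}, $K_t$ is a complex linear image of $K_s$. By \eqref{affine}, $\bP(K_t)/V(K_t)^{1/(2n)}$ is then constant on $(0,1)$, and by continuity on $[0,1]$. So $\log V(K_t)$ is affine. Theorem \ref{volume} and the remarks after it show that $K$ and $L$ have dilated summands.

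\smallskip
\emph{Failure for $q>n$.} Let $D_t$ be the polydisc with radii $e^t,1,\dots,1$. By \eqref{path}, inequality \eqref{main} for polydiscs would make $\log\bP(D_t)$ concave on $\R$. By Lemma \ref{ellipsoid}, its asymptotic slopes at $-\infty$ and $+\infty$ are
\[
\frac{b_1-1}{mq}=\frac1q\qquad\text{and}\qquad\frac{b_n-n}{mq}=\frac{m+q-n}{mq}.
\]
The second is the larger one, which contradicts concavity.
\end{proof}

\section{Uniqueness and Necessity}

Throughout this section, $q\le n$.

\begin{lem}\label{minkowski}
Let $K\in\Kc$ and $\mu=\A(K,\cdot)$. Then $\Phi_\mu(L)\ge\Phi_\mu(K)$ for all $L\in\Kc$, with the same equality cases as in Theorem \ref{logBM}.
\end{lem}

\begin{proof}
Let $f$ be the concave function of the preceding proof. By \eqref{variation},
\[
\Phi_\mu(L)-\Phi_\mu(K)=f'(0)-\big(f(1)-f(0)\big).
\]
This is non-negative, and it vanishes exactly when $f$ is affine on $[0,1]$.
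\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Suppose $K$ and $L$ have the same measure $\mu$. Then both minimize $\Phi_\mu$, so equality holds in Lemma \ref{minkowski}. Moreover $\Psi(K)=|\mu|=\Psi(L)$. For $q<n$ this gives $K=L$. For $q=n$ the bodies have dilated summands, and their volumes agree by \eqref{affine}.

Conversely, let $q=n$, and let $K,L$ have dilated summands and equal volumes. Then $\Psi(K)=\Psi(L)$, and $L$ minimizes $\Phi_\mu$ for $\mu=\A(K,\cdot)$. By Lemma \ref{EL}, $\A(L,\cdot)=\mu$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{existence}]
Let $\mu=\A(K,\cdot)$. Let $\xi$ have dimension $j$, where $1\le j<n$, and let $P$ be the orthogonal projection onto $\xi$. For $t\ge0$, put
\[
L_t=\{x\in K:Px\in e^{-t}PK\},\qquad
\phi(t)=\int_S\log h_K\,d\bar\mu-t\,\bar\mu(\xi)-\log\bP(L_t).
\]
The body $L_t$ is cut out by the inequalities $x\cdot v\le h_K(v)e^{-t\mathbf 1_\xi(v)}$, $v\in S$. Hence
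\[
[h_{L_s}^{1-\lambda}h_{L_t}^\lambda]\subset L_{(1-\lambda)s+\lambda t},
\]
and $\phi$ is convex by Theorem \ref{logBM}. By Lemma \ref{minkowski},
\begin{equation}\label{chain}
\phi(t)\ge\Phi_\mu(L_t)\ge\Phi_\mu(K)=\phi(0).
\end{equation}
The body $L_t$ contains a fixed multiple of the ellipsoid with semi-axes $e^{-t}$ in $\xi$ and $1$ in $\xi^\perp$. So Lemma \ref{ellipsoid} gives
\[
\phi(t)\le\big(\beta_j-\bar\mu(\xi)\big)t+o(t),\qquad t\to\infty .
\]
Together with \eqref{chain}, this proves $\bar\mu(\xi)\le\beta_j$.

Suppose $\bar\mu(\xi)=\beta_j$. Then the convex function $\phi$ is constant, and equality holds throughout \eqref{chain}. If $q<n$, then $L_1$ is a dilate of $K$. This is impossible, because $L_1\ne K$ while $L_1\cap\xi^\perp=K\cap\xi^\perp$. Part (a) follows.

If $q=n$, then $K$ and $L_1$ have dilated summands. In the notation following Theorem \ref{volume}, $\mu$ is concentrated on $\bigcup F_i$, and $h_{L_1}=a_ih_K$ on $F_i$. Equality in \eqref{chain} also gives $h_{L_1}=h_Ke^{-\mathbf 1_\xi}$ almost everywhere with respect to $\mu$. Let $F$ and $F'$ be the subspaces with $a_i=e^{-1}$ and $a_i=1$, respectively. Then
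\[
\bar\mu(F\cap\xi)=j/n,\qquad\bar\mu(F')=1-j/n .
\]
By the inequality just proved, $\dim(F\cap\xi)\ge j$ and $\dim F'\ge n-j$. Since $F\cap F'=\{0\}$, it follows that $F=\xi$ and that $F'$ is the required complement.
\end{proof}

\section{Second Moments of Real Sections}

\begin{proof}[Proof of Theorem \ref{real}]
Put $d=n-m$. Below, $c$ denotes positive constants depending only on $n$ and $m$. The Blaschke--Petkantschin formula \cite[Section 7.2]{SW} and a one-dimensional integration give
\[
\Psi_\R(K)=c\int_K\int_K|x\wedge y|^{-d}\,dx\,dy,\qquad
|x\wedge y|^{-d}=c\,|x|^{1-d}\int_\R|y-ax|^{-d-1}\,da .
\]
By the symmetry of $K$, we may restrict to $a=e^{s_1}>0$. Use $ax$ as a new variable, and write each negative power of a norm as a mixture of indicators of balls. This yields
\[
\Psi_\R(K)=c\int_{\R^3}e^{(d-n)s_1+(1-d)s_2-(1+d)s_3}\,V(D_K(s))\,ds,
\]
where
\[
D_K(s)=\{(x,y)\in e^{s_1}K\times K:\ |x|\le e^{s_2},\ |y-x|\le e^{s_3}\}\subset\R^{2n}.
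\]
When $d=1$, the variable $s_2$ and its constraint are omitted.

Put $K_t=[h_K^{1-t}h_L^t]$, and let $F_t(s)$ be the integrand for $K_t$. The symmetric body $D_{K_t}(s)$ is cut out by linear inequalities whose normals are fixed and whose right sides are log-affine in $(t,s)$. By Theorem \ref{volume}, $F_t(s)$ is log-concave in $(t,s)$. By the Pr\'ekopa--Leindler inequality, $\log\Psi_\R(K_t)$ is concave.

Suppose equality holds at $\lambda$. By Dubuc's description of equality in the Pr\'ekopa--Leindler inequality \cite{Dubuc}, and by continuity, there is a vector $w$ such that
\[
F_\lambda(s)=F_0(s-\lambda w)^{1-\lambda}\,F_1\big(s+(1-\lambda)w\big)^\lambda\qquad\text{for all }s.
\]
Take $s_1=0$ and the other coordinates so large that the ball constraints are inactive. We obtain $V(K_\lambda)=V(K)^{1-\lambda}V(L)^\lambda$. Thus $K_t=T^tK$ for $0\le t\le1$, as in \eqref{path}. After dilating $L$, we may assume $\det T=1$. The function
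\[
\Psi_\R(T^tK)=c\int_K\int_K|T^tx\wedge T^ty|^{-d}\,dx\,dy
\]
is real analytic in $t$. Being log-affine on $[0,1]$, it is log-affine on $\R$.

Assume $T\ne I$. Then the $m$-th exterior power of $T$ has eigenvalues on both sides of $1$. Hence $|T^tK\cap E|\to0$ for almost every $E$ as $t\to\pm\infty$. The $L^n$ norm of $E\mapsto|T^tK\cap E|$ is independent of $t$, by the real version of \eqref{affine}. Since $2<n$, uniform integrability gives $\Psi_\R(T^tK)\to0$ as $t\to\pm\infty$. This is impossible for a log-affine function. So $T=I$, and the original bodies are dilates.

The real version of \eqref{variation} has the same proof. The arguments for Lemma \ref{minkowski} and Theorem \ref{uniqueness} now give the last assertion.
\end{proof}

\end{document}
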